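\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\br}{\mathbb{R}}
\newcommand{\bh}{\mathbb{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\wM}{\widehat{\mathcal{M}}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}

\title{Weil-Petersson volumes, long boundary geodesics and wall-crossing}
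\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Weil-Petersson volume of the moduli space of hyperbolic surfaces with boundary geodesics of any lengths and cone points of any angles below $2\pi$. The wall-crossing formula of Anagnostou, Mullane and Norbury gives this volume as a piecewise polynomial when the geodesics are short. We remove that hypothesis. The general volume is an alternating sum of integrals of their polynomials against explicit kernels, which are volumes of moduli spaces of annuli with cone angles above $2\pi$. For surfaces other than discs and annuli we find the exact range in which the polynomial is the volume, and show that beyond it the volume is piecewise analytic, with a new family of walls.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Mirzakhani \cite{MirSim,MirWei} proved that the Weil-Petersson volume of the moduli space of hyperbolic surfaces with geodesic boundary is a polynomial $V^{\mathrm{Mirz}}_{g,n}$ in the boundary lengths. A cone point of angle $\theta$ behaves like a boundary of length $i\theta$, and the same polynomials give the volume while the angles are below $\pi$ \cite{TWZ,DN}. Cone points with larger angles can run into each other, and they can run into the boundary. Collisions of the first kind were accounted for by Anagnostou, Mullane and Norbury \cite{AMN} for angles below $2\pi$, and recently by Tan, Wang and Zhang \cite{TWaZ} for arbitrary angles on surfaces without boundary. This paper deals with collisions of the second kind.

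Fix $g\geq0$, $m\geq1$ and $n\geq0$ with $d=3g-3+m+n\geq1$. For $\bL\in\br_{>0}^m$ and $\bth\in[0,2\pi)^n$, let $\cM_g(\bL;\bth)$ be the moduli space of oriented genus $g$ hyperbolic surfaces with labeled boundary geodesics of lengths $L_i$ and labeled interior cone points of angles $\theta_j$. An angle $0$ stands for a cusp. The Weil-Petersson form $\omega$ is the pullback of Goldman's symplectic form under holonomy, and the volume is the orbifold integral of $\omega^d/d!$. For $S\subset\bn=\{1,\dots,n\}$ write
\[
\kappa_j=2\pi-\theta_j,\qquad \kappa_S=\sum_{j\in S}\kappa_j,\qquad \phi_S=2\pi-\kappa_S.
\]
We call $\kappa_j$ the \emph{deficit} of the $j$th point, and say that the point is \emph{blunt} if $\theta_j>\pi$.

We first recall the result of \cite{AMN} for surfaces without boundary. The space of angles is divided into chambers by Hassett's walls $\kappa_S=2\pi$, $|S|\geq2$ \cite{Has}. On a chamber $\cc$ the volume is a polynomial $V_{g,\cc}(i\bth)$, equal to Mirzakhani's on the chamber of small angles, and the volume is continuous across walls. If $\cc'$ is reached from $\cc$ by crossing one wall into $\kappa_S<2\pi$, then \cite[Theorem 2 and Proposition 4.1]{AMN} give
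\begin{gather}
V_{g,\cc'}(i\bth)-V_{g,\cc}(i\bth)=\int_0^{\phi_S}V_{g,\cc/S}(i\bth_{S^c},i\vartheta)\,V_{0,\cc_1}(i\vartheta,i\bth_S)\,\vartheta\,d\vartheta,\label{wcf}\\
V_{0,\cc_1}(i\vartheta,i\bth_S)=\frac{1}{(|S|-2)!}\Big(\frac{\phi_S^2-\vartheta^2}{2}\Big)^{|S|-2}.\label{minimal}
\end{gather}
Here $\cc/S$ is the chamber in which $S$ is replaced by one point of small angle. The genus $0$ chamber $\cc_1$ is the one in which $\vartheta$ is small, $\kappa_S>2\pi$, and all proper subsets of $S$ have deficit below $2\pi$.

Write $V_g(\bL;\bth)=V_{g,\cc}(\bL,i\bth)$, where the closure of $\cc$ contains the angles $(0^m,\bth)$. This is a polynomial in the $L_i^2$. It is stated in \cite{AMN} to be the volume of $\cM_g(\bL;\bth)$ when the $L_i$ are sufficiently small. The restriction comes from \cite{AN}, where it is shown that nodal surfaces need not compactify the moduli space once there are both boundary geodesics and blunt points. The simplest case of our result shows what happens for longer geodesics.

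\begin{theorem}\label{one}
Let $2g-2+m>0$ and suppose that the $n$th point is the only blunt one. Then for every $\bL\in\br_{>0}^m$,
\[
\Vol\cM_g(\bL;\bth)=V_g(\bL;\bth)-\sum_{i=1}^m\int_0^{\ell_i}V_g(L_1,\dots,\ell,\dots,L_m;\theta_1,\dots,\theta_{n-1})\,\ell\,d\ell,
\]
where $\ell$ replaces $L_i$ and $\cosh(\ell_i/2)=\max\{1,\,|\cos(\theta_n/2)|\cosh(L_i/2)\}$.
\end{theorem}

The general formula needs one more family of volumes. For a non-empty set $S$ of blunt points, an \emph{$S$-trumpet} is a complete hyperbolic cone surface homeomorphic to $S^1\times[0,\infty)$, with geodesic boundary and with interior cone points of angles
\[
2\pi+\kappa_j=4\pi-\theta_j,\qquad j\in S.
\]
Let $T_S(L,\ell)$ be the Weil-Petersson volume of the moduli space of $S$-trumpets with boundary length $L$ whose end is that of a funnel with core length $\ell$. For $\ell=0$ or $\ell\in i(0,2\pi]$ we use instead the infinite-area end of a parabolic cylinder or of a cone of angle $|\ell|$. Proposition~\ref{kernel} writes $T_S$ as a finite sum of explicit integrals of elementary functions. An $\emptyset$-trumpet is a funnel, and $T_\emptyset(L,\ell)\,\ell\,d\ell$ denotes the unit mass at $\ell=L$.

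\begin{theorem}\label{main}
For every $\bL\in\br_{>0}^m$ and $\bth\in[0,2\pi)^n$ the volume is finite, and
\begin{equation}\label{formula}
\Vol\cM_g(\bL;\bth)=\sum_{S_1\sqcup\dots\sqcup S_m\sqcup J=\bn}(-1)^{n-|J|}\int_{\br_{>0}^m}V_g(\bl;\bth_J)\prod_{i=1}^mT_{S_i}(L_i,\ell_i)\,\ell_i\,d\ell_i,
\end{equation}
where the $S_i$ are possibly empty sets of blunt points.
\end{theorem}

If $2g-2+m>0$, every polynomial in \eqref{formula} is defined. For annuli and discs some are not, and the corresponding integrals are to be read as follows.
\begin{itemize}
\item If $(g,m)=(0,2)$ and $J=\emptyset$, the integral is $\int_0^\infty T_{S_1}(L_1,\ell)T_{S_2}(L_2,\ell)\,\ell\,d\ell$.
\item If $(g,m)=(0,1)$, $|J|\geq2$ and $\kappa_J\leq2\pi$, it is
\[
\int_{-\phi_J^2/2}^\infty T_{S_1}(L_1,\sqrt{2\sigma})\,\frac{(\sigma+\phi_J^2/2)^{|J|-2}}{(|J|-2)!}\,d\sigma.
\]
\item If $(g,m)=(0,1)$ and $|J|\leq1$, it is $T_{S_1}(L_1,i\phi_J)$.
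\end{itemize}

The kernels introduce new walls, which involve the lengths as well as the angles. For $0<\kappa<\pi$ put
\[
\lambda(\kappa)=2\artanh\sin(\kappa/2),\qquad\text{so that}\qquad\cosh(\lambda(\kappa)/2)\cos(\kappa/2)=1.
\]

\begin{theorem}\label{walls}
Let $2g-2+m>0$.
\begin{enumerate}[(i)]
\item $\Vol\cM_g(\bL;\bth)\leq V_g(\bL;\bth)$, with equality if and only if $L_i\leq\lambda(\kappa_j)$ for every $i$ and every blunt point $j$.
\item The measure $T_S(L,\ell)\,\ell\,d\ell$ on $\br_{>0}$ is non-zero if and only if $L>\sum_{j\in S}\lambda(\kappa_j)$.
\item The volume is real analytic in $(\bL,\bth)$ away from Hassett's walls and the hypersurfaces
\begin{equation}\label{newwalls}
L_i=\lambda(\kappa_{P_1})+\dots+\lambda(\kappa_{P_k}),
\end{equation}
where $P_1,\dots,P_k\subset\bn$ are disjoint, non-empty and of deficit less than $\pi$.
\end{enumerate}
\end{theorem}

The volume is differentiable across Hassett's walls when the geodesics are short \cite{AMN}, but it need not be differentiable across \eqref{newwalls}; see Section~\ref{calc}. Across Hassett's walls, \eqref{wcf} survives for all lengths. For a chamber $\cc$, let $\cV_{g,\cc}(\bL;\bth)$ be the right side of \eqref{formula}, formed with the polynomials of the restrictions of $\cc$. It is the volume when $(0^m,\bth)\in\cc$.

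\begin{corollary}\label{cor}
Let $2g-2+m>0$, let $\cc,\cc'$ and $S\subset\bn$ be as in \eqref{wcf}, and let $0\leq\phi_S\leq\pi$. Then for every $\bL\in\br_{>0}^m$,
\[
\cV_{g,\cc'}(\bL;\bth)-\cV_{g,\cc}(\bL;\bth)=\int_0^{\phi_S}\cV_{g,\cc/S}(\bL;\bth_{S^c},\vartheta)\,V_{0,\cc_1}(i\vartheta,i\bth_S)\,\vartheta\,d\vartheta.
\]
\end{corollary}

The polynomials $V_g(\bL;\bth)$ also appear for arbitrary $\bL$ in the work of Eberhardt and Turiaci \cite{ET}, who fix the class of $\omega$ by naturality. We show that they are always volumes, but of a larger space, consisting of complete surfaces whose cone points may lie in the funnels. That a funnel may fail to be cut off by a geodesic when there are blunt points was noted in \cite{TUW}. Budd and Zonneveld \cite{BZ} relate two kinds of volumes by gluing annuli to the boundary, and \eqref{formula} has a similar shape, with different annuli. Extending wall-crossing to a larger domain of $\bL$ is part of \cite[Problem 2.3]{CM}. We do not treat boundary geodesics together with angles $\theta_j\geq2\pi$.

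In Section~\ref{complete} we compute the volume of the space of complete surfaces, by adapting Mirzakhani's symplectic reduction argument \cite{MirWei}. From \cite{AMN} we use only the case without boundary. In Section~\ref{proofs} we cancel the cone points in the funnels by a sign-reversing involution, and prove the theorems. Section~\ref{calc} contains examples.

\section{Complete surfaces and symplectic reduction}\label{complete}

In this section all cone angles are less than $2\pi$, and we allow $d=0$.

\subsection{Holonomy}
A \emph{round annulus} has metric $dr^2+f(r)^2dx^2$ with $x\in\br/\mathbb{Z}$ and $f''=f$. Its \emph{round circles} $r=\mathrm{const}$ have length $f$ and total curvature $f'$. The quantity
\[
\sigma=\tfrac12(f^2-f'^2)=\tfrac12\ell^2
\]
is constant. The holonomy has trace $2\cosh(\ell/2)$, and is a translation by $\ell$, a parabolic or a rotation by $|\ell|$ according to the sign of $\sigma$. Continuing $f$ completes a round circle, on either side, by a \emph{model end}. The end is \emph{open} if $f\to\infty$, and otherwise is a cusp or a cone point. A funnel is an open end with $\sigma>0$.

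We use the following standard facts \cite{Gol84,Gol86,GHJW,Jef,MirWei}.
\begin{enumerate}
\item[(H)] Marked cone surfaces with model ends are locally parametrised by their holonomy. This is the Ehresmann-Thurston principle for a compact core bounded by round circles. Near a representation with discrete centraliser and non-trivial peripheral holonomies, the character variety is a real analytic manifold and the peripheral traces are independent functions. Their level sets carry Goldman's form, which depends smoothly on the traces, including at parabolic values.
\item[(G)] Cut a surface along disjoint curves $\gamma$ with elliptic or hyperbolic holonomy, into pieces whose holonomies have discrete centraliser. Then the functions $\sigma(\gamma)$ are independent and generate commuting twists $\tau(\gamma)$, measured in full turns. The Weil-Petersson measure is the product of the measures of the pieces and $\prod d\sigma(\gamma)\,d\tau(\gamma)$. Likewise, marking a point on a round circle about each non-parabolic puncture gives a Hamiltonian torus space. Its moment map is given by the $\sigma$'s, and its reduced spaces are the level sets in (H).
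\end{enumerate}
The centraliser is discrete for any compact hyperbolic surface with $\chi<0$ bounded by round circles of non-trivial holonomy. Otherwise there would be a Killing field tangent to the boundary. Its zeros would have index one, contradicting the Poincar\'e-Hopf theorem. By \cite{Mon}, Goldman's form agrees with the K\"ahler form used in \cite{AMN}.

\subsection{Ends}
Let $B_r$ be the $r$-neighbourhood of a point, or of a connected union of closed geodesics, in a complete cone surface $X$. Let $A(r)$ be its area, so that $A'$ is the length of its boundary, and let $\kappa(B_r)$ be the total deficit in it. While $B_r\neq X$, the Fiala-Hartman inequality \cite[Chapter 1]{BuZ} gives, in the sense of distributions,
\begin{equation}\label{FH}
A''\leq A+2\pi\chi(B_r)-\kappa(B_r).
\end{equation}
For the one-sided neighbourhood of a simple closed curve with total turning $K$ towards that side, it gives $A''\leq A-K$.

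An end is \emph{convex} if it is swept out by the outward normal rays of a convex closed curve and contains no cone points. When such an end is enlarged by moving its frontier inwards, it stays embedded for as long as the frontier is strictly convex and meets no cone point. Indeed, at each frontier point the end contains a closed half-disc minus its centre, and two closed half-discs at a point of angle at most $2\pi$ must meet. For the same reason the frontier can only reach blunt points. We call this the \emph{half-disc argument}.

\begin{lemma}\label{ends}
Let $X$ be a complete cone surface whose ends are cusps or convex.
\begin{enumerate}[(a)]
\item If a curve of length $b$ and inward turning $K>b$ cuts off an end, then the rest of $X$ is a compact disc $D$, and $\sqrt{K^2-b^2}\leq2\pi-\kappa(D)$.
\item Every convex end is an open model end. If it has $\sigma\leq0$, then $X$ is a disc. In that case either $X$ is rotationally symmetric, or $\phi=2\pi-\kappa(X)>0$ and $\sigma>-\phi^2/2$.
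\item If a round circle of total curvature $K_0>0$ cuts off an open end and passes through a cone point of deficit $\kappa$, then $2\kappa K_0\leq4\pi^2+2\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $A''\leq A-K$, the function $(K-A)^2-A'^2$ is non-decreasing. Hence $K-A\geq\sqrt{K^2-b^2}$ throughout, $A'$ reaches $0$, and $D$ is compact. By Gauss-Bonnet, the final value of $K-A$ is $2\pi\chi(D)-\kappa(D)$.

(c) Let $\kappa'\geq\kappa$ be the total deficit on the circle. Its inward turning is $K=K_0+\kappa'$, so
\begin{equation}\label{corner}
K^2-b^2=-2\sigma+2\kappa'K_0+\kappa'^2.
\end{equation}
By (a) this is at most $4\pi^2$.

(b) Lift the holonomy $H$ of the end to the universal cover of $PSL(2,\br)$, acting on the universal cover $\br$ of $\partial\bh^2$. Let $z$ be the generator of the centre that moves points forward. The endpoints of the outward normals sweep out an interval on which $H$ moves points forward, and this interval together with $H$ determines the germ of the end.

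We have $H=H_0R_1^{-1}\cdots R_k^{-1}$, where each $R_j$ is a lifted rotation through a deficit, or its parabolic limit, and so moves every point forward. If $X$ is a disc, then $H_0=z$. Otherwise $H_0$ is the holonomy of a shortest curve homotopic to the end when cone points are disregarded. Shortest curves avoid cone points, so this is a closed geodesic, and $H_0$ has a fixed point. Thus either $H$ has a fixed point or $\mathrm{id}<H\leq z$. In both cases $H$ is the holonomy of an open model end.

Suppose that $\sigma\leq0$ and that $X$ is not rotationally symmetric. Shrink the round circles until they reach a cone point. There $K_0>|\ell|$, so \eqref{corner} and (a) show that $X$ is a disc with $|\ell|+\kappa'<2\pi-\kappa(D)$. This says $|\ell|<\phi$.
\end{proof}

\subsection{Thin parts}
Let $\wM_g(\bl;\bth)$ be the moduli space of complete cone surfaces with $m$ open ends of parameters $\ell_i$. Attaching funnels identifies $\cM_g(\bL;\bth)$ with an open subset of $\wM_g(\bL;\bth)$.

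For the rest of this section we count any cusps among the ends. We let the parameters vary in a compact set $\cK$ of one of three kinds.
\begin{enumerate}[(A)]
\item The surface is not a disc with $\kappa_\bn\leq2\pi$. The angles are fixed and $\sigma_i\in[-\delta,M]$, with $\delta$ small. The $i$th end is a funnel, a cusp or a cone point of small angle, according to the sign of $\sigma_i$.
\item The surface is a disc with a funnel, and $\sigma$ lies in a compact subinterval of $(0,\infty)$. The deficits are $s\kappa_j$ for $1\leq s\leq s_1$. Here $\kappa_\bn\leq2\pi$, and $s_1\kappa_\bn$ exceeds $2\pi$ so slightly that all proper subsets have deficit below $2\pi$.
\item The surface is a disc with an open end, the angles are fixed with $\kappa_\bn<2\pi$, and $\sigma$ lies in a compact subinterval of $(-\phi_\bn^2/2,\infty)$.
\end{enumerate}
By (H), the surfaces over $\cK$ form a smooth family of symplectic orbifolds, also across $\sigma_i=0$. Their diameters are bounded below, since each is non-compact or has area bounded below. The constants $c$, $C$ and those implied by $\asymp$ depend only on $\cK$.

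\begin{lemma}\label{thin}
The following hold for the surfaces over $\cK$.
\begin{enumerate}[(a)]
\item A ball of radius $c$ about a cone point $p$ has deficit at most $2\pi$. For each $R\leq c$, some ball about $p$ with radius in $[R/C,R]$ is a disc.
\item Sufficiently short simple closed geodesics are pairwise disjoint, and lie at distance at least $c/2C$ from the cone points.
\item Let $S$ be a set of at least two cone points, of diameter $\varrho$, with all other cone points at distance more than $2R$ from $S$. If $R\leq c$ and $\varrho/R$ is small enough, then $S$ is enclosed by a round circle $\gamma_S$ at distance $\asymp R$ from it, and
\[
\sigma(\gamma_S)+\phi_S^2/2\asymp\varrho^2.
\]
\item For each $\epsilon>0$, the surfaces with cone points at least $\epsilon$ apart and no non-peripheral simple closed geodesic shorter than $\epsilon$ form a compact set.
\end{enumerate}
\end{lemma}

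\begin{proof}
(a) In case (B) a small ball cannot contain all the cone points, because the translation length of the end is bounded below. In every case, then, a small ball of deficit above $2\pi$ has deficit at least $2\pi+\eta$, for a fixed $\eta>0$. Since $\chi\leq1$, inequality \eqref{FH} would give $A''\leq-\eta/2$ from radius $c$ onwards. As $A'(c)\leq2\pi\sinh c$, the surface would have diameter $O(c)$, which is impossible for small $c$. If no ball with radius in $[R/C,R]$ were a disc, then $\chi\leq0$ on that range, and the deficit of $p$ alone would give the same contradiction.

(b) By Gauss-Bonnet, a closed geodesic cannot bound a disc of deficit at most $2\pi$. So (a) keeps short geodesics away from the cone points. If two of them crossed, the neighbourhoods of their union would contain no cone points up to a fixed radius. These could be neither discs nor annuli, so $\chi\leq-1$, and \eqref{FH} again gives a contradiction.

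(c) We merge the points of $S$ by Thurston's construction \cite{Thu}. Join a closest pair, of deficits $\kappa',\kappa''$, by a shortest segment, of length $\varrho_1$. Slit along it, and insert two copies of the triangle with this base and base angles $\kappa'/2,\kappa''/2$, glued along their other sides. The two points become smooth, and the apex has deficit $\kappa'+\kappa''$ plus the inserted area. Provided $\kappa'+\kappa''$ is bounded away from $2\pi$, this area is $\asymp\varrho_1^2$. Distances do not decrease, they grow by $O(\varrho_1)$, and the apex is at distance at least $\varrho_1/C$ from the other cone points. On repeating the construction, the last segment therefore has length $\asymp\varrho$, and the surface changes only within $O(\varrho)$ of $S$.

By (a), $\phi_S\geq0$. If $\phi_S>0$, we end with a single cone point of angle $\vartheta$, where $\phi_S-\vartheta\asymp\varrho^2$. The proof of (a) gives a disc of radius $\asymp R$ about it that contains no other cone point. By Gauss-Bonnet this disc contains no geodesic loop at its centre. So it is bounded by a round circle, with $\sigma=-\vartheta^2/2$.

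If $\phi_S=0$, stop when two points remain, at distance $\varrho_*\asymp\varrho$ and with $\kappa'+\kappa''=2\pi+O(\varrho^2)$. The holonomy around them has half-trace
\[
-\cos\tfrac{\kappa'+\kappa''}2+\sin\tfrac{\kappa'}2\sin\tfrac{\kappa''}2\,(\cosh\varrho_*-1),
\]
so $\sigma\asymp\varrho^2$. Beyond radius $\varrho$, \eqref{FH} gives $A''\leq A$, so the disc given by (a) has boundary of length $O(\varrho)$. This essential curve is very short compared with its distance from the cone points. By the local Margulis lemma it is a core curve of a round annulus.

(d) By (a), the cone points have embedded round balls of a fixed radius. Shrink the round circles of each open end until they become a closed geodesic or reach a cone point, and cut there. By Lemma~\ref{ends}(c) and Gauss-Bonnet, what remains has bounded area and bounded boundary length.

Now exclude the small cone points of case (A) from the list of cone points, and regard them as ends. A very short essential loop cannot cross the boundary of one of the round balls, so shortening it never brings it near a cone point. The usual thick-thin decomposition therefore applies outside the balls. The thin parts are collars of short geodesics, cusps and neighbourhoods of small cone points, and by hypothesis all are peripheral. Removing them leaves a connected surface of bounded area and with injectivity radius bounded below, hence of bounded diameter. Every sequence of such surfaces has a convergent subsequence. The limit belongs to the family, since by Lemma~\ref{ends}(b) and Gauss-Bonnet the parameters determine the types of its ends.
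\end{proof}

\subsection{The volume of the space of complete surfaces}

\begin{proposition}\label{poly}
For all $\bl\in\br_{>0}^m$ we have $\Vol\wM_g(\bl;\bth)=V_g(\bl;\bth)$, unless the surface is a disc with $\kappa_\bn\leq2\pi$. In that case, for all $\sigma=\ell^2/2>-\phi_\bn^2/2$,
\begin{equation}\label{lightdisc}
\Vol\wM_0(\ell;\bth)=\frac{(\sigma+\phi_\bn^2/2)^{n-2}}{(n-2)!}.
\end{equation}
\end{proposition}

\begin{proof}
We truncate the family over $\cK$, show that the truncated volume is a polynomial of bounded degree, and pass to the limit.

\emph{Truncation.} First remove the surfaces with a non-peripheral simple closed geodesic shorter than a small $\epsilon_0$. Then treat $k=n,n-1,\dots,2$ in turn, starting from a small $\varrho_{n+1}$. Suppose that in the remaining surfaces every set of $k+1$ cone points has diameter at least $\varrho_{k+1}$. Choose
\[
\sqrt{\epsilon_k}\ll\varrho_k'\ll R_k\ll\varrho_{k+1}.
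\]
Lemma~\ref{thin}(c), with $R=R_k$, applies to each set $S$ of $k$ points of diameter at most $\varrho'_k$. Remove the surfaces having such a set with
\[
\sigma(\gamma_S)<c_S:=\epsilon_k-\phi_S^2/2.
\]
This inequality forces the diameter to be much smaller than $\varrho_k'$. In the surfaces that remain, sets of $k$ points have diameter at least some $\varrho_k\asymp\sqrt{\epsilon_k}$.

The resulting set $N$ is compact by Lemma~\ref{thin}(d), and it exhausts the family as the cut-offs shrink. Near a boundary point, $N$ is defined by lower bounds on $\sigma(\gamma)$ for finitely many round circles $\gamma$, which we call active. Active circles are pairwise disjoint. Indeed, short geodesics are disjoint, circles from different stages lie at different distances from the cone points, and circles from the same stage surround sets that are far apart. They are also pairwise non-isotopic. They are non-peripheral, since in cases (B) and (C) the set $\bn$ is never active once the cut-offs are small.

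\emph{Polynomiality.} By (G), the active functions are independent on each fibre. So $N$ is a compact family of orbifolds with corners, and the volume $v_N$ of its fibres is smooth on $\cK$.

The twists about active circles commute and preserve every active function. They therefore define circle actions near the faces, preserving the faces. Symplectic cutting \cite{Ler} along the faces turns each fibre into a compact symplectic orbifold of volume $v_N$. Where no $\sigma_i$ vanishes, (G) exhibits these orbifolds as reductions of a Hamiltonian torus space. The parameters $\sigma_i$, $-\theta_j^2/2$ and the cutting levels $c_S$ are all values of moment maps. By the Duistermaat-Heckman theorem \cite{DH}, the volume is locally a polynomial of degree at most $d$ in these values. Hence $v_N$ is locally a polynomial of degree at most $2d$ in the $\sigma_i$ and $\theta_j$. It is smooth across $\sigma_i=0$, so it is a single polynomial on $\cK$.

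\emph{The limit.} As the cut-offs shrink, $v_N$ tends pointwise to the volume of the whole fibre. If this limit is finite on an open subset of $\cK$, then the coefficients converge, and the volume is one polynomial on all of $\cK$.

In case (A), the surfaces with all $\sigma_i<0$ are closed cone surfaces, whose volume is $V_g$ by \cite{AMN}. So the volume is $V_g$ throughout. In case (B), the parameters with $s\kappa_\bn>2\pi$ fall under (A), in the chamber $\cc_1$. There \eqref{minimal} gives the polynomial \eqref{lightdisc}, which is therefore the volume for all $s$ and all $\sigma>0$. Case (C) extends this to $\sigma>-\phi_\bn^2/2$.
\end{proof}

\section{Proofs of main results}\label{proofs}

\subsection{Trumpets}
A trumpet is locally $\mathrm{CAT}(-1)$, so each point is joined to the boundary by a unique shortest path. We call its length the \emph{height} of the point. The path to the cone point $q_j$ can be continued in a set of directions of angle $\kappa_j$, the \emph{shadow} of $q_j$. The shadow of a highest cone point is an infinite hyperbolic sector. Removing it and regluing makes the point smooth and changes no heights. Conversely, take a smooth point at least as high as all the cone points. We can slit the trumpet along the upward ray from it and insert a sector. Every trumpet arises from a funnel by such insertions. The level curves of positive height are strictly convex.

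This gives coordinates. Call $q_j$ a \emph{root} if its shortest path meets no other cone point. Otherwise it is a \emph{child} of the nearest cone point on that path. Generically we obtain a plane forest $F$ on $S$ with cyclically ordered roots $j_1,\dots,j_p$. The trumpet is determined by the following data, which are otherwise arbitrary:
\begin{itemize}
\item the distance $u_j>0$ from $q_j$ to its parent, or to the boundary if it is a root;
\item the lengths $x_1+\dots+x_p=L$ into which the feet of the roots divide the boundary;
\item the angles $\alpha_{j,0}+\dots+\alpha_{j,b}=\kappa_j$ into which the children $c_1,\dots,c_b$ of $q_j$ divide its shadow.
\end{itemize}
Put
\[
\sR(\alpha)=\begin{pmatrix}\cos\frac\alpha2&\sin\frac\alpha2\\-\sin\frac\alpha2&\cos\frac\alpha2\end{pmatrix},\quad
\sN(u)=\begin{pmatrix}e^{u/2}&0\\0&e^{-u/2}\end{pmatrix},\quad
\sB(x)=\begin{pmatrix}\cosh\frac x2&-\sinh\frac x2\\-\sinh\frac x2&\cosh\frac x2\end{pmatrix}.
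\]
Walking around the forest shows that the holonomy of the end is
\begin{equation}\label{hol}
\begin{split}
H&=M_{j_1}\sB(x_1)\cdots M_{j_p}\sB(x_p),\\
M_j&=\sN(u_j)\,\sR(\alpha_{j,0})M_{c_1}\sR(\alpha_{j,1})\cdots M_{c_b}\sR(\alpha_{j,b})\,\sN(-u_j).
\end{split}
\end{equation}
For a single point this gives
\begin{equation}\label{trace}
\tfrac12\tr H=\cos\tfrac\kappa2\cosh\tfrac L2-\sin\tfrac\kappa2\sinh\tfrac L2\sinh u.
\end{equation}
Let $dx\,d\alpha$ be Lebesgue measure on the simplices above, with one coordinate omitted from each, and define
\[
d\nu_F=\prod_{j\in S}2\sin\tfrac{\kappa_j}2\prod_{\text{roots}}\cosh u_j\,du_j\prod_{\text{children}}\sinh u_j\,du_j\;dx\,d\alpha.
\]

\begin{proposition}\label{kernel}
For $S\neq\emptyset$ and $\ell\in\br_{\geq0}\cup i(0,2\pi)$,
\begin{equation}\label{forest}
T_S(L,\ell)=\sinh\tfrac L2\,\sum_F\int\delta\big(\tr H-2\cosh\tfrac\ell2\big)\,d\nu_F,
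\end{equation}
where the integrals are over the trumpets with the prescribed end. These volumes are finite. The measure $T_S\,d\sigma$ is finite and compactly supported on $\sigma\geq\sigma_0$, for any $\sigma_0>-2\pi^2$.
\end{proposition}

\begin{proof}
Number the points $1,\dots,k$ by increasing height. Let $H_i$ be the holonomy of the end after $i$ insertions, with parameter $\ell_i$, so that $\ell_0=L$. Up to conjugacy, $H_i$ is the product of $H_{i-1}$ and the rotation by $\kappa_i$ about the developed position of $q_i$. Describe this position by its distance from the axis or centre of $H_{i-1}$ and by the twist $\tau_{i-1}$. Differentiating \eqref{trace}, or its elliptic analogue, gives
\[
2\sin\tfrac{\kappa_i}2\,dA(q_i)=\frac{\ell_{i-1}}{\sinh(\ell_{i-1}/2)}\,|d\tr H_i|\,d\tau_{i-1},\qquad
|d\tr H_i|=\frac{\sinh(\ell_i/2)}{\ell_i}\,|d\sigma_i|,
\]
where $dA$ is hyperbolic area. The product over $i$ telescopes:
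\[
\prod_{i=1}^k2\sin\tfrac{\kappa_i}2\,dA(q_i)=\frac{L}{\sinh(L/2)}\,d\tau_0\,|d\tr H|\prod_{i=1}^{k-1}|d\sigma_i|\,d\tau_i.
\]
By (G), the last product is the Weil-Petersson measure. In Fermi coordinates for the roots and polar coordinates for the children, the left side is $L\,d\tau_0\,d\nu_F$. This proves \eqref{forest}.

Let $h_j$ be the height of $q_j$. The level curve at height $u$ has length
\[
b(u)=L\cosh u+\sum_{h_j<u}\kappa_j\sinh(u-h_j)
\]
and total curvature $b'(u)$. The function $b'^2-b^2$ starts at $-L^2$, jumps by at least $2\kappa_jL\sinh h_j$ at $h_j$, and is otherwise constant. Lemma~\ref{ends}(a), applied in the rotationally symmetric surface with the same end, bounds it by $4\pi^2$. So the heights are bounded, and all integrals are over bounded sets of coordinates. The representation contains a hyperbolic and an elliptic element, so it has discrete centraliser, also on the closure of these sets. Hence $\tr H$ is a submersion in the positions of the $q_i$ by (H), and finiteness follows.
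\end{proof}

\subsection{The volume formula}

\begin{proof}[Proof of Theorem~\ref{main}]
A \emph{virtual surface} of type $(S_1,\dots,S_m,J)$ consists of:
\begin{itemize}
\item a disjoint union $Y$ of $S_i$-trumpets with boundary lengths $L_i$;
\item a complete genus $g$ cone surface $X$ with cone angles $\bth_J$ and $m$ convex ends;
\item the germ at infinity of an orientation-preserving isometry $f$ from the $i$th end of $Y$ to the $i$th end of $X$, for each $i$.
\end{itemize}
Let $\cY_k$ be the moduli space of virtual surfaces with $n-|J|=k$. Thus $\cY_0=\wM_g(\bL;\bth)$.

\emph{Step 1: the measure.} Cut $X$ and $Y$ along high level curves and glue their inner parts by $f$, reversing the orientation of $Y$. The result is a folded surface $\Sigma$ of genus $g$, with $m$ boundary components and $n$ marked points, carrying a flat $PSL(2,\br)$ bundle. The holonomy around $q_j$ is a rotation by $-(2\pi+\kappa_j)\equiv\theta_j$. So virtual surfaces of every type have holonomy in the relative character variety of $\Sigma$ determined by $(\bL,\bth)$.

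The centraliser is discrete: for $k>0$ the holonomy contains a hyperbolic and an elliptic element. The Ehresmann-Thurston principle applies to $\Sigma$, because the folds stay strictly convex under small deformations and then determine the ends. So holonomy is a local homeomorphism on marked virtual surfaces, and we give $\cY_k$ the pulled-back Weil-Petersson measure.

\emph{Step 2: the volume of each type.} By Lemma~\ref{ends}(b), the ends of $X$ are open model ends. Suppose that $X$ is not rotationally symmetric. Apply (G) along the folds with $S_i\neq\emptyset$; parabolic folds form a null set. Each twist ranges over one full turn, so the virtual surfaces of the given type have volume
\[
\int\Vol\wM_g(\bl;\bth_J)\prod_iT_{S_i}(L_i,\ell_i)\,d\sigma_i.
\]
By Lemma~\ref{ends}(b) and Proposition~\ref{poly}, this is the integral in \eqref{formula}, including the case of discs with $\kappa_J\leq2\pi$.

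If $X$ is a smooth annulus, the two folds are isotopic, and (G) gives $\int T_{S_1}T_{S_2}\,d\sigma$. If $X$ is a disc with $|J|\leq1$, its isometries act transitively on the choices of $f$, and the volume is $T_{S_1}(L_1,i\phi_J)$. All these volumes are finite by Proposition~\ref{kernel}, except possibly that of the disc with $J=\emptyset$, which we deal with in Step 5.

\emph{Step 3: the critical level.} Let $Y_{>r}$ be the part of $Y$ above height $r$. Take the least $r\geq0$ such that $Y_{>r}$ has no cone points and $f$ extends to an isometric embedding of $Y_{>r}$ in the smooth part of $X$. By completeness, $f$ extends continuously to level $r$. Call a point on this level \emph{special} if it is a cone point of $Y$ or maps to a cone point of $X$.

If $r>0$, the half-disc argument shows that $f$ is injective on level $r$, and that any cone point of $X$ it meets is blunt. There must be a special point, since otherwise $r$ could be lowered.

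If $r=0$, then $k=0$. Suppose there is no special point. Then $\partial Y$ maps to closed geodesics. They are simple and disjoint, since a contact would be tangential and would force $X$ to be a smooth annulus. So $X$ belongs to $\cM_g(\bL;\bth)$. Conversely, all surfaces in $\cM_g(\bL;\bth)$ arise in this way.

\emph{Step 4: two null sets.} We discard the virtual surfaces in which
\begin{enumerate}[(a)]
\item $r=0$ and some cone point $p_j$ of $X$ lies on the image of $\partial Y$, or
\item a cone point $q_j$ on level $r$ maps to a cone point $p_{j'}$.
\end{enumerate}

In case (a), say $p_j$ lies on the $i$th geodesic. Let $\gamma$ cut off the pair of pants containing the $i$th boundary and the upward ray from $p_j$. By \eqref{trace}, its trace is $2\cos(\kappa_j/2)\cosh(L_i/2)$. The holonomy of the pair of pants has discrete centraliser. So does that of the other side, which is the holonomy of the surface obtained by inserting a sector of angle $\kappa_j$ at $p_j$; this surface has $\chi<0$ because $d\geq1$. By (H), the trace of $\gamma$ can be varied on both sides, so it is not locally constant.

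In case (b), let $\gamma$ surround the arc of $\Sigma$ running from $p_{j'}$ up to the fold and down to $q_j$. The two rotations have a common centre, so the holonomy of $\gamma$ is a rotation with deficit $\kappa_j+\kappa_{j'}<2\pi$. The other side of $\gamma$ contains this elliptic element and a hyperbolic one. By (H) its trace along $\gamma$ can be varied, which allows the two centres to be separated.

Thus both conditions lie in countable unions of nowhere dense analytic subsets of the character variety, and have measure zero.

\emph{Step 5: the involution.} Suppose $r>0$, and take the special point $q$ with the least label $j$.
\begin{itemize}
\item If $j\in J$, slit $Y$ along the upward ray from $q$, slit $X$ along its image, and insert a sector of angle $\kappa_j$ in both. Then $f(q)$ becomes smooth and $q$ acquires angle $2\pi+\kappa_j$.
\item If $j\in S_i$, remove the shadow of $q$ from $Y$, remove its image from $X$, and reglue both. Then $q$ becomes smooth and $f(q)$ acquires angle $\theta_j$.
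\end{itemize}
Neither operation changes $r$ or the labels of the special points, and each undoes the other. We have defined an involution of the complement of $\cM_g(\bL;\bth)$ in $\bigsqcup_k\cY_k$, up to a null set, and it changes $k$ by one.

The operations alter $\Sigma$ only along an arc that contains the $j$th marked point and no other. They therefore act on marked virtual surfaces, commute with the mapping class group, and \emph{do not change the holonomy}. Since the measure is pulled back by holonomy, the involution preserves it.

In particular, $\cY_n$ is mapped into $\cY_{n-1}$ when $n\geq1$, which settles the remaining finiteness claim in Step 2. We conclude that
\[
\Vol\cM_g(\bL;\bth)=\sum_k(-1)^k\Vol\cY_k,
\]
which is \eqref{formula}.
\end{proof}

Step 5 also makes the one value omitted from Proposition~\ref{kernel} explicit. The volume $T_S(L,2\pi i)$ is the sum over $j\in S$ of the integrals \eqref{forest} for $T_{S\setminus\{j\}}(L,i\theta_j)$, restricted to those trumpets for which $f$ reaches the apex of the model cone above all the $q$'s.

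\begin{proof}[Proof of Theorem~\ref{one}]
By \eqref{trace} and \eqref{forest}, $T_{\{j\}}(L,\ell)$ equals $1$ if $\cosh(\ell/2)<\cos(\kappa_j/2)\cosh(L/2)$, and $0$ otherwise. Substitute this in \eqref{formula}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The restrictions of $\cc$ and $\cc'$ to the boundary components and $J$ coincide unless $S\subset J$. If $S\subset J$, they are adjacent across $\kappa_S=2\pi$, and we apply the polynomial identity \eqref{wcf} inside \eqref{formula}. The merged point has angle $\vartheta\leq\pi$, so it belongs to no $S_i$. The resulting terms are therefore exactly those of $\cV_{g,\cc/S}$.
\end{proof}

\subsection{The walls}
Let the matrices in \eqref{hol} act on $w=\tan(\psi/2)\in\partial\bh^2$, and lift the action to $\psi\in\br$. On the interval $I=\{|\psi|<\pi/2\}$ use the coordinate $y=2\artanh w$, so that $dy=d\psi/\cos\psi$. Then:
\begin{itemize}
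\item $\sR(\alpha)$ adds $\alpha$ to $\psi$, so each $M_j$ moves every point forward;
\item $\sB(x)$ subtracts $x$ from $y$ on $I$, and moves the arcs between the translates of $I$ forward;
\item for $u>0$, $\sN(-u)$ maps $I$ into itself and strictly contracts $y$-lengths.
\end{itemize}
A subset of $I$ of angular measure $\kappa$ has $y$-length at least $\lambda(\kappa)$, with equality for the centred interval. The end of a trumpet is a funnel or parabolic exactly when the lifted $H$ has a fixed point.

\begin{proof}[Proof of Theorem~\ref{walls}]
(ii) Suppose that $H$ fixes $\xi$. No factor $M_j$ or $\sB(x)$ moves a point backwards across an endpoint of a translate of $I$. So the successive images of $\xi$ under the factors of $H$ all lie in one translate of $I$, which we may take to be $I$. Since $\sN(-u)$ preserves $I$, the same holds for the successive images inside each $M_j$.

The rotations at the vertex $j$ sweep out disjoint arcs of total angle $\kappa_j$, hence of $y$-length at least $\lambda(\kappa_j)$. Conjugation by $\sN(u_j)$ increases the displacement. By induction from the leaves, $M_j$ increases $y$ by more than the sum of $\lambda$ over $j$ and its descendants. The factors $\sB$ decrease $y$ by $L$ in total, so $L>\sum_{j\in S}\lambda(\kappa_j)$.

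Conversely, suppose that this inequality holds. Take every point to be a root, with $u_j=0$, and take the gap between consecutive roots $j,j'$ to exceed $(\lambda(\kappa_j)+\lambda(\kappa_{j'}))/2$. The rotation $\sR(\kappa_j)$ takes $y=-\lambda(\kappa_j)/2$ to $\lambda(\kappa_j)/2$. It follows that $H$ moves some point backwards. This remains true for small $u_j>0$, giving an open set of trumpets with funnel ends.

(i) The inequality holds because $\cM_g(\bL;\bth)\subset\wM_g(\bL;\bth)$. By (ii) and \eqref{formula}, it is an equality if $L_i\leq\lambda(\kappa_j)$ for all $i$ and all blunt $j$.

Suppose instead that $L_i>\lambda(\kappa_j)$, and choose $\ell>0$ with $\cosh(\ell/2)<\cos(\kappa_j/2)\cosh(L_i/2)$. There is a surface with geodesic boundary of lengths $L_1,\dots,\ell,\dots,L_m$ and with all the cone points except the $j$th. To build it, take a smooth surface and attach a chain of annuli, each with one cone point and two geodesic boundaries of length $\ell$. Now attach funnels. From the $i$th funnel remove a sector of angle $\kappa_j$, symmetric about a normal ray, with apex at the distance $s>0$ from the geodesic given by
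\[
\cosh\tfrac{L_i}2=\cos\tfrac{\kappa_j}2\cosh\tfrac\ell2+\sin\tfrac{\kappa_j}2\sinh\tfrac\ell2\sinh s.
\]
The right side exceeds $1$, so the sides of the sector do not meet, and regluing gives a surface in $\wM_g(\bL;\bth)$. By \eqref{trace} and the choice of $\ell$, the new cone point has positive height in the $i$th end. This is an open condition, so the inequality is strict.

(iii) Off Hassett's walls, each term of \eqref{formula} is a combination, with coefficients polynomial in $\bth$ and $\bL$, of products of the integrals
\[
\int_0^\infty\ell^{2a}\,T_S(L,\ell)\,\ell\,d\ell=\sinh\tfrac L2\sum_F\int_{D_F}\frac{\ell^{2a+1}}{\sinh(\ell/2)}\,d\nu_F.
\]
Here $D_F$ is the subset of the closed coordinate polyhedron of $F$ on which the lifted $H$ has a fixed point. After rescaling $x$ and $\alpha$, the polyhedron does not depend on the parameters. The set $D_F$ is compact, and the integrand is an analytic function of $\tr H$ near it. Within the polyhedron, $D_F$ is bounded by the hypersurface $\tr H=2$, where $H$ is parabolic. If this hypersurface is transverse to every face, then the $D_F$ form an analytic family of compact manifolds with corners, and the integral is analytic in $L$ and the $\kappa_j$.

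Suppose then that $H$ is parabolic with fixed point $\xi$, and that $\tr H$ is critical along a face. A variation of a parabolic element preserves its trace to first order exactly when it preserves $H(\xi)$ to first order. As in (ii), all successive images of $\xi$ lie in $I$.

If some $u_j>0$, choose $j$ so that all its descendants have $u=0$. Then $M_j=\sN(u_j)\sR(\kappa)\sN(-u_j)$ for some $\kappa$. The generator of $\sN$ is $\sin\psi\,\partial_\psi$. So the derivative of $H(\xi)$ in $u_j$ is a positive multiple of $\sin(\psi+\kappa)-\sin\psi$, where $\psi$ and $\psi+\kappa$ lie in $I$. This is non-zero, a contradiction.

Hence all $u_j$ vanish, and
\[
H=\sR(\kappa_{P_1})\sB(x_1')\cdots\sR(\kappa_{P_k})\sB(x_k')
\]
for a partition $P_1,\dots,P_k$ of $S$, with all $x_a'>0$ and $\sum x_a'=L$. Criticality under sliding the $a$th corner along the boundary says that $\sR(\kappa_{P_a})$ has derivative $1$ in the coordinate $y$. The arc that it sweeps out is then centred, and has $y$-length $\lambda(\kappa_{P_a})$. Therefore $L=\sum_a\lambda(\kappa_{P_a})$, which is \eqref{newwalls}.

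Finally, $\theta_j=\pi$ is not a wall: $\lambda(\kappa_j)\to\infty$ as $\kappa_j\to\pi$, so by (ii) the terms with $j\notin J$ vanish near it.
\end{proof}

\section{Volume and wall-crossing calculations}\label{calc}

\subsection{One cone point}
Let $\pi<\theta<2\pi$, and define $\ell_i$ as in Theorem~\ref{one}. For $n=1$ the polynomials are Mirzakhani's, and we obtain
\begin{align*}
\Vol\cM_0(L_1,L_2,L_3;\theta)&=2\pi^2-\tfrac12\theta^2+\tfrac12\sum_{i=1}^3(L_i^2-\ell_i^2),\\
\Vol\cM_1(L_1;\theta)&=\tfrac1{192}\Big((4\pi^2+L_1^2-\theta^2)(12\pi^2+L_1^2-\theta^2)-\ell_1^2(8\pi^2+\ell_1^2)\Big).
\end{align*}
As $L_i\to\infty$ we have $\ell_i=L_i+2\log|\cos(\theta/2)|+O(e^{-L_i})$. So these volumes grow linearly and cubically, one degree more slowly than the polynomials.

Just beyond the wall $L_i=\lambda(2\pi-\theta)$, we have $\ell_i^2/2\sim2\sin(\theta/2)(L_i-\lambda)$. In any genus with $2g-2+m>0$, the volume is therefore continuous there, while its derivative in $L_i$ jumps by
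\[
-2\sin(\theta/2)\,V^{\mathrm{Mirz}}_{g,m}(L_1,\dots,0,\dots,L_m)<0.
\]

\subsection{The $2\pi$ limit}
Do and Norbury \cite{DN} proved that
\begin{align*}
V^{\mathrm{Mirz}}_{g,m+1}(\bL,2\pi i)&=\sum_{k=1}^m\int_0^{L_k}L_k\,V^{\mathrm{Mirz}}_{g,m}(\bL)\,dL_k,\\
\frac{\partial V^{\mathrm{Mirz}}_{g,m+1}}{\partial L_{m+1}}(\bL,2\pi i)&=2\pi i\,(2g-2+m)\,V^{\mathrm{Mirz}}_{g,m}(\bL).
\end{align*}
As $\kappa=2\pi-\theta\to0$ we have $\ell_k=L_k-O(\kappa^2)$. By Theorem~\ref{one}, the two relations together are equivalent to
\[
\Vol\cM_g(\bL;\theta)=\kappa\cdot2\pi(2g-2+m)\,V^{\mathrm{Mirz}}_{g,m}(\bL)+O(\kappa^2).
\]
To first order, a nearly flat cone point multiplies the volume by its deficit times the area of the surface. The right side of the first relation is the limiting volume of the surfaces whose cone point has left through a boundary geodesic. This extends to all real lengths the interpretation given in \cite{AN} for $\bL=\mathbf 0$.

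\subsection{Two blunt points}
For $S=\{1,2\}$ there are three forests in \eqref{forest}: either point may be the child of the other, or both may be roots. Write $c_j=\cos(\kappa_j/2)$ and $s_j=\sin(\kappa_j/2)$. For two roots, separated by gaps $x$ and $L-x$, formula \eqref{hol} gives
\begin{align*}
\tfrac12\tr H={}&(c_1c_2+s_1s_2\sinh u_1\sinh u_2)\cosh\tfrac L2-(s_1c_2\sinh u_1+c_1s_2\sinh u_2)\sinh\tfrac L2\\
&-s_1s_2\cosh u_1\cosh u_2\cosh\big(x-\tfrac L2\big).
\end{align*}
At $u_1=u_2=0$ and $x=L/2$, this equals $1$ when $\cosh(L/2)=(1+s_1s_2)/c_1c_2$. This is the wall $L=\lambda(\kappa_1)+\lambda(\kappa_2)$, at which $T_{\{1,2\}}$ first enters the volume formula.

\begin{thebibliography}{99}

\bibitem{AMN} L. Anagnostou, S. Mullane and P. Norbury, \emph{Weil-Petersson volumes, stability conditions and wall-crossing}, arXiv:2310.13281.

\bibitem{AN} L. Anagnostou and P. Norbury, \emph{Volumes of moduli spaces of hyperbolic surfaces with cone points}, arXiv:2212.13701.

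\bibitem{BZ} T. Budd and B. Zonneveld, \emph{Topological recursion of the Weil-Petersson volumes of hyperbolic surfaces with tight boundaries}, arXiv:2307.04708.

\bibitem{BuZ} Yu. Burago and V. Zalgaller, \emph{Geometric inequalities}, Springer, 1988.

\bibitem{CM} D. Chen and S. Mullane, \emph{A tale of two volumes of moduli spaces: Weil-Petersson and Masur-Veech}, arXiv:2603.07318.

\bibitem{DN} N. Do and P. Norbury, \emph{Weil-Petersson volumes and cone surfaces}, Geom. Dedicata \textbf{141} (2009).

\bibitem{DH} J. Duistermaat and G. Heckman, \emph{On the variation in the cohomology of the symplectic form of the reduced phase space}, Invent. Math. \textbf{69} (1982).

\bibitem{ET} L. Eberhardt and G. Turiaci, \emph{2D dilaton gravity and the Weil-Petersson volumes with conical defects}, arXiv:2304.14948.

\bibitem{Gol84} W. Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. \textbf{54} (1984).

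\bibitem{Gol86} W. Goldman, \emph{Invariant functions on Lie groups and Hamiltonian flows of surface group representations}, Invent. Math. \textbf{85} (1986).

\bibitem{GHJW} K. Guruprasad, J. Huebschmann, L. Jeffrey and A. Weinstein, \emph{Group systems, groupoids, and moduli spaces of parabolic bundles}, Duke Math. J. \textbf{89} (1997).

\bibitem{Has} B. Hassett, \emph{Moduli spaces of weighted pointed stable curves}, Adv. Math. \textbf{173} (2003).

\bibitem{Jef} L. Jeffrey, \emph{Extended moduli spaces of flat connections on Riemann surfaces}, Math. Ann. \textbf{298} (1994).

\bibitem{Ler} E. Lerman, \emph{Symplectic cuts}, Math. Res. Lett. \textbf{2} (1995).

\bibitem{MirSim} M. Mirzakhani, \emph{Simple geodesics and Weil-Petersson volumes of moduli spaces of bordered Riemann surfaces}, Invent. Math. \textbf{167} (2007).

\bibitem{MirWei} M. Mirzakhani, \emph{Weil-Petersson volumes and intersection theory on the moduli space of curves}, J. Amer. Math. Soc. \textbf{20} (2007).

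\bibitem{Mon} G. Mondello, \emph{Poisson structures on the Teichm\"uller space of hyperbolic surfaces with conical points}, Contemp. Math. \textbf{510} (2010).

\bibitem{TWaZ} H. Tan, X. Wang and Y. Zhang, \emph{Weil-Petersson volumes for arbitrary cone angles}, arXiv:2612.48371.

\bibitem{TWZ} S. P. Tan, Y. L. Wong and Y. Zhang, \emph{Generalizations of McShane's identity to hyperbolic cone-surfaces}, J. Differential Geom. \textbf{72} (2006).

\bibitem{Thu} W. Thurston, \emph{Shapes of polyhedra and triangulations of the sphere}, Geom. Topol. Monogr. \textbf{1} (1998).

\bibitem{TUW} G. Turiaci, M. Usatyuk and W. Weng, \emph{Dilaton-gravity, deformations of the minimal string, and matrix models}, arXiv:2011.06038.

\end{thebibliography}

\end{document}
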